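# Pascal's rule and the integral Betti cohomology of log analytic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubrak, Shuklin and Zakharov proved that the direct image of $\mathbb Z$ from the Kato–Nakayama space of an fs log analytic space is the free coaugmented derived binomial ring on the exponential complex. We give a short proof. Its one calculation with binomial rings is Pascal's rule, combined with the five lemma. The proof gives a necessary and sufficient criterion that needs no properness hypothesis.

## 1. Introduction

Let $(X,\mathcal M)$ be a fine saturated (fs) log complex analytic space, with structure map $\alpha\colon\mathcal M\to\mathcal O_X$. Its exponential complex is
$$\exp(\alpha)=\bigl[\mathcal O_X\xrightarrow{\,f\mapsto e^{2\pi i f}\,}\mathcal M^{\rm gp}\bigr],$$
placed in degrees $0,1$ and pointed by $\mathbb Z_X\subset\mathcal O_X$. For a pointed complex of sheaves $\mathbb Z_X\to E$, let $F(E)$ be the free sheaf of derived binomial rings on it. This is $\mathbf L\mathcal Bin_X^{\rm coaug}(E)$ in [KSZ]; the definition is recalled in §2.

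The main theorem of [KSZ] is the following.

**Theorem A** ([KSZ, §4.4]).

**(a)** *Let $\pi\colon Y\to X$ be a proper separated map of topological spaces whose fibres are compact real tori, possibly of varying dimension. Then the natural map*
$$F(\tau^{\le1}R\pi_*\mathbb Z)\longrightarrow R\pi_*\mathbb Z$$
*is an equivalence of sheaves of derived binomial rings.*

**(b)** *Let $\pi\colon X^{\log}\to X$ be the Kato–Nakayama space of an fs log analytic space. There is a natural equivalence of sheaves of derived binomial rings $F(\exp(\alpha))\simeq R\pi_*\mathbb Z$. Hence*
$$R\Gamma\bigl(X,F(\exp(\alpha))\bigr)\simeq C^*_{\rm sing}(X^{\log},\mathbb Z).$$

### Earlier proofs

The rational form of (b) is due to Steenbrink [St] for normal crossings and to Shuklin [Sh] in general. I know of no proof of the integral theorem other than the one in [KSZ].

The heart of the theorem is the case where $X$ is a point: the cochains of a torus form a free derived binomial ring. The shortest proofs of this that I know follow two routes.

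1. **Divided powers.** In [KSZ, §§2.1, 2.4, 3.1], Cartier duality identifies the associated graded of the free binomial ring with a divided power algebra. Illusie's décalage theorem then handles the circle, and a Künneth theorem for derived binomial rings handles products. Gorinov and Zakharov [GZ] treat all tori at once, again using divided powers and décalage.

2. **Cobar complexes.** Ekedahl [E, Lemma 2.7] and Horel [H] reduce to the circle and grade its cobar complex using Vandermonde's identity. They then complete or dualize this complex to reach $\operatorname{Ext}$ or $\operatorname{Tor}$ over $\mathbb Z[t]$.

See also Toën [T, Cor. 3.4] for the formulation with affine stacks, and Zakharov [Z, §6] for the relation to symmetric products.

### What is new

The new step is the proof of Lemma 1. A torus is obtained from a contractible object by dividing out one translation at a time. Each such step preserves the agreement between polynomial cochains and all cochains, because every integer-valued polynomial is the finite difference of another. This treats all tori at once. It uses no divided powers, décalage, Cartier duality, cobar calculation, or Künneth theorem for derived binomial rings.

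The passage to sheaves is also shorter. One chain of adjunctions replaces the compatibility results of [KSZ, §§4.2–4.3], and only the cohomology *ring* of a fibre is needed. This gives the following stronger statement.

**Theorem B.** *Let $X$ be any topological space. Let $\mathbb Z_X\to E$ be a pointed complex whose cone is a torsion-free sheaf placed in degree $1$. Then for every $x\in X$ the map $E\to F(E)$ induces a ring isomorphism*
$$\Lambda^*H^1(E_x)\cong H^*(F(E)_x).$$
*Consequently, a pointed map $c\colon E\to\mathcal B$ to a sheaf of derived binomial rings induces an equivalence $F(E)\to\mathcal B$ if and only if $c$ identifies each ring $H^*(\mathcal B_x)$ with the exterior algebra on $H^1(E_x)$.*

As in [KSZ], we construct the comparison map by adjunction and test it on stalks. We use the definitions of [KSZ] but none of its results, and no earlier calculation of a free derived binomial ring. Section 2 recalls the definitions, and §§3–5 contain the whole proof. Section 6 is not needed for Theorem A; it deduces two other principal results of [KSZ] from the same lemma.

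## 2. Definitions and general facts

### Polynomial functions

A *lattice* is a free abelian group of finite rank. For a lattice $N$, let $\mathrm{Fun}(N)$ be the ring of all functions $N\to\mathbb Z$. Let $\mathrm{Pol}(N)$ be the subring of functions given by polynomials with rational coefficients. By Newton's interpolation formula, in any integral coordinates the products $\prod_j\binom{x_j}{k_j}$ form a $\mathbb Z$-basis of $\mathrm{Pol}(N)$.

The free binomial ring on a lattice $L$ is $\mathrm{Bin}(L)=\mathrm{Pol}(L^\vee)$. It is filtered by the lattices $\mathrm{Bin}^{\le d}(L)$ of polynomials of degree at most $d$. Substitution of polynomials makes $\mathrm{Bin}^{\le *}$ a filtered monad.

The functor $\mathrm{Bin}^{\le d}$ has degree at most $d$, meaning that its $(d+1)$-st cross-effect is zero. Indeed, a polynomial of degree at most $d$ on $N_0\oplus\dots\oplus N_d$ that vanishes whenever one component vanishes is zero.

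### Derived binomial rings

Let $\mathscr D$ be the derived $\infty$-category of $\mathbb Z$. A functor of finite degree from lattices to lattices extends uniquely to an excisively polynomial endofunctor of $\mathscr D$ that preserves sifted colimits. This extension respects composition, and the colimit of an extended filtered monad is a monad [R, 4.1.4, 4.2.14, 4.2.15].

This defines the monad $\mathbf L\mathrm{Bin}=\operatorname{colim}_d\mathbf L\mathrm{Bin}^{\le d}$. Its algebras are the *derived binomial rings*. On torsion-free groups it is the ordinary binomial monad, so ordinary binomial rings are examples. The initial object is $\mathbf L\mathrm{Bin}(0)=\mathbb Z$.

We use three general features of this construction.

* **(G1)** Derived binomial rings form a presentable $\infty$-category. The forgetful functor to $\mathscr D$ is conservative, preserves limits and sifted colimits, and has left adjoint $\mathbf L\mathrm{Bin}$ ([R, 4.1.10], [HA, §4.2.3]).

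* **(G2)** The forgetful functor factors through $\mathbb E_\infty$-algebras over $\mathbb Z$, so the cohomology of a derived binomial ring is naturally a graded ring. This comes from the inclusion $\mathrm{Sym}^{\le *}\subset\mathrm{Bin}^{\le *}$ and [R, 4.2.19–4.2.20].

* **(G3)** An excisively polynomial endofunctor of $\mathscr D$ that preserves filtered colimits preserves finite totalizations [BM, Prop. 3.37]. So if $A$ is a cosimplicial lattice with bounded normalized complex, then $\mathbf L\mathrm{Bin}^{\le d}(\operatorname{Tot}A)\simeq\operatorname{Tot}\mathrm{Bin}^{\le d}(A)$.

Here $\operatorname{Tot}$ is the homotopy limit of a cosimplicial object. For a cosimplicial abelian group it is the associated cochain complex, and therefore commutes with filtered colimits.

For a simplicial set $S$, put $C^*(S)=\operatorname{Tot}\mathrm{Fun}(S)=\lim_S\mathbb Z$. This is a derived binomial ring whose underlying $\mathbb E_\infty$-algebra is the usual cochain algebra.

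### Sheaves

"Sheaf" means hypercomplete sheaf. Thus $\mathscr D$-valued sheaves form the usual derived category, and equivalences can be tested on stalks. The spaces in [KSZ] are paracompact and locally of finite covering dimension. On them every sheaf is hypercomplete [HTT, 7.2.1.12, 7.2.3.6], so the two conventions agree.

By (G1), direct images, stalks and skyscrapers $x_*R$ of sheaves of derived binomial rings are computed on underlying complexes. On presheaves, the stalk functor is left adjoint to $x_*$. Since skyscrapers are sheaves, sheafification preserves stalks, and so it too commutes with the forgetful functors.

In particular, the constant sheaf $\mathbb Z_Y$ is the initial sheaf of derived binomial rings on a space $Y$. Its direct image $R\pi_*\mathbb Z$ is a sheaf of derived binomial rings whose multiplication is the cup product.

Let $\mathcal Bin_X$ be the left adjoint of the forgetful functor on sheaves: apply $\mathbf L\mathrm{Bin}$ to sections and sheafify. For a pointed complex $\mathbb Z_X\to E$, define $F(E)$ as the pushout of
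$$\mathcal Bin_X(E)\longleftarrow\mathcal Bin_X(\mathbb Z_X)\longrightarrow\mathbb Z_X,$$
where the right arrow is adjoint to the identity. Mapping out of this pushout gives
$$\operatorname{Map}_{\rm Bin}(F(E),\mathcal B)\simeq\operatorname{Map}_{\mathbb Z/}(E,\mathcal B).\tag{1}$$
The right side is the space of pointed maps of complexes, with $\mathcal B$ pointed by its unit.

## 3. Polynomial cochains on a torus

Let $N$ be a lattice. The lattices $N^{n+1}$, for $n\ge0$, form a simplicial lattice in which faces omit an entry and degeneracies repeat one. Its quotient by the diagonal copy of $N$ is the bar construction $BN$, with $(BN)_n=N^{n+1}/N$.

**Lemma 1.** *The inclusion of cochain complexes $\mathrm{Pol}(BN)\subset\mathrm{Fun}(BN)$ is a quasi-isomorphism.*

*Proof.* Choose a basis $e_1,\dots,e_r$ of $N$ and embed it diagonally in each $N^{n+1}$. Define simplicial lattices $G^i$ by
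$$G^i_n=N^{n+1}/\langle e_1,\dots,e_i\rangle .$$
Then $G^r=BN$. We show by induction on $i$ that $\mathrm{Pol}(G^i)\subset\mathrm{Fun}(G^i)$ is a quasi-isomorphism.

For $i=0$, use the usual contraction
$$(hf)(a_0,\dots,a_{n-1})=f(0,a_0,\dots,a_{n-1}).$$
It preserves polynomials. Hence the cohomology of both complexes consists of the constants in degree $0$.

For the inductive step, put $e=e_{i+1}$ and $(\Delta f)(g)=f(g+e)-f(g)$. The face maps preserve $e$, so $\Delta$ is a map of complexes. We claim that the rows of the following commutative diagram are exact:
$$
\begin{array}{ccccccccc}
0&\to&\mathrm{Pol}(G^{i+1})&\to&\mathrm{Pol}(G^{i})&\xrightarrow{\ \Delta\ }&\mathrm{Pol}(G^{i})&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathrm{Fun}(G^{i+1})&\to&\mathrm{Fun}(G^{i})&\xrightarrow{\ \Delta\ }&\mathrm{Fun}(G^{i})&\to&0 .
\end{array}
$$

The diagonal is a direct summand of $N^{n+1}$, so $e$ is part of a basis of $G^i_n$. Take coordinates $(t,x)$ on $G^i_n$ in which $e=(1,0)$. In each row, the kernel of $\Delta$ consists of the functions independent of $t$, as required.

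In the bottom row $\Delta$ is onto: given $g$, set $f(0,x)=0$ and solve $f(t+1,x)-f(t,x)=g(t,x)$ recursively in both directions. In the top row $\Delta$ is onto because it hits every basis element, by Pascal's rule:
$$\Delta\left(\binom{t}{k+1}\prod_j\binom{x_j}{k_j}\right)=\binom tk\prod_j\binom{x_j}{k_j}.$$

The middle and right vertical maps are quasi-isomorphisms by induction. By the five lemma, so is the left one. ∎

The rows are cochain versions of the classical Wang sequence of an infinite cyclic cover. They also show why binomial coefficients are needed: $\Delta$ is not onto on $\mathbb Z[t]$.

## 4. Proof of Theorem B

Let $A$ be a cosimplicial lattice with bounded normalized complex. The canonical map of derived binomial rings
$$\mathbf L\mathrm{Bin}(\operatorname{Tot}A)\longrightarrow\operatorname{Tot}\mathrm{Bin}(A)\tag{2}$$
is an equivalence, because on underlying complexes it is the colimit over $d$ of the equivalences (G3).

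**Lemma 2.** *For a torsion-free abelian group $L$, the unit $L[-1]\to\mathbf L\mathrm{Bin}(L[-1])$ induces a ring isomorphism $\Lambda^*L\cong H^*(\mathbf L\mathrm{Bin}(L[-1]))$.*

*Proof.* Both sides commute with filtered colimits, so we may assume that $L$ is a lattice. Put $N=L^\vee$, and let $A=\operatorname{Hom}(BN,\mathbb Z)$ be the cosimplicial lattice of linear cochains. Its normalized complex is $L[-1]$, and $\mathrm{Bin}(A)=\mathrm{Pol}(BN)$. So (2) and Lemma 1 give equivalences of derived binomial rings
$$\mathbf L\mathrm{Bin}(L[-1])\xrightarrow{\ \sim\ }\operatorname{Tot}\mathrm{Pol}(BN)\xrightarrow{\ \sim\ }C^*(BN).$$

Under these equivalences the unit becomes the inclusion of linear cochains. This inclusion identifies $L$ with $H^1(BN,\mathbb Z)=\operatorname{Hom}(N,\mathbb Z)$. Finally, $BN$ has the homotopy type of a torus, whose cohomology ring is the exterior algebra on $H^1$. ∎

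*Proof of Theorem B.* Fix $x\in X$ and put $L=H^1(E_x)$. The triangle $\mathbb Z\to E_x\to L[-1]$ splits because $\operatorname{Ext}^2_{\mathbb Z}(L,\mathbb Z)=0$. Choose a splitting $E_x\simeq\mathbb Z\oplus L[-1]$. For every derived binomial ring $R$, the stalk–skyscraper adjunction and (1) give
$$
\begin{aligned}
\operatorname{Map}_{\rm Bin}(F(E)_x,R)&\simeq\operatorname{Map}_{\rm Bin}(F(E),x_*R)\simeq\operatorname{Map}_{\mathbb Z/}(E,x_*R)\\
&\simeq\operatorname{Map}_{\mathbb Z/}(E_x,R)\simeq\operatorname{Map}_{\mathscr D}(L[-1],R).
\end{aligned}
$$
The composite is restriction along $L[-1]\to E_x\to F(E)_x$. Hence this map exhibits $F(E)_x$ as $\mathbf L\mathrm{Bin}(L[-1])$, and Lemma 2 gives the first assertion.

On the cohomology of stalks, $F(E)\to\mathcal B$ is therefore the ring map $\Lambda^*L\to H^*(\mathcal B_x)$ that equals $H^1(c_x)$ in degree $1$. Since equivalences are detected on stalks, the second assertion follows. ∎

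## 5. Proof of Theorem A

**(a)** For a proper separated map, proper base change [SP, Tag 09V4] says that restriction
$$H^*\bigl((R\pi_*\mathbb Z)_x\bigr)\longrightarrow H^*(\pi^{-1}(x),\mathbb Z)\tag{3}$$
is an isomorphism. It respects cup products. The fibre is a torus, so the target is the exterior algebra on the lattice $H^1(\pi^{-1}(x),\mathbb Z)$. Apply Theorem B to $\tau^{\le1}R\pi_*\mathbb Z\to R\pi_*\mathbb Z$.

**(b)** Recall the construction of $Y=X^{\log}$ from [KN, §1]. A point of $Y$ is a pair $(x,\varphi)$, where $\varphi\colon\mathcal M^{\rm gp}_x\to S^1$ is a homomorphism with $\varphi(u)=u(x)/|u(x)|$ for $u\in\mathcal O_{X,x}^\times$. A local section $m$ of $\mathcal M^{\rm gp}$ defines a continuous function $\arg m\colon(x,\varphi)\mapsto\varphi(m_x)$.

Over an open set $U$ with a finitely generated chart $Q\to\mathcal M$, the space $Y$ is a closed subset of $U\times\operatorname{Hom}(Q^{\rm gp},S^1)$. It is defined by the conditions $\alpha(q)(x)\overline{\varphi(q)}\in\mathbb R_{\ge0}$, for generators $q$ of $Q$. In particular, $\pi$ is proper and separated.

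We use the standard comparison map, as in [KN], [AO], [Sh] and [KSZ]. Let $\mathcal C_{\mathbb R}$ and $\mathcal C_{S^1}$ be the sheaves of continuous real-valued and circle-valued functions on $Y$. The map $t\mapsto e^{2\pi it}$ makes $[\mathcal C_{\mathbb R}\to\mathcal C_{S^1}]$ a resolution of $\mathbb Z_Y$. Since $\arg e^{2\pi if}=e^{2\pi i\operatorname{Re}f}\circ\pi$, the rules $f\mapsto(\operatorname{Re}f)\circ\pi$ and $m\mapsto\arg m$ define a pointed map
$$c\colon\exp(\alpha)\longrightarrow\pi_*[\mathcal C_{\mathbb R}\to\mathcal C_{S^1}]\longrightarrow R\pi_*\mathbb Z,$$
which is natural in $(X,\mathcal M)$.

Fix $x\in X$. By the exponential sequence, $\exp(\alpha)_x$ has $H^0=\mathbb Z$ and $H^1=L:=\mathcal M^{\rm gp}_x/\mathcal O^\times_{X,x}$. The group $L$ is a lattice because the log structure is fs. Lift a basis of $L$ to $m_1,\dots,m_r\in\mathcal M_x^{\rm gp}$. Then $\mathcal M_x^{\rm gp}=\mathcal O^\times_{X,x}\times\mathbb Z^r$, so
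$$(\arg m_1,\dots,\arg m_r)\colon\pi^{-1}(x)\longrightarrow(S^1)^r$$
is a continuous bijection. It is a homeomorphism because its source is compact.

Under (3), the map $H^1(c_x)$ sends $m_j$, up to sign, to the pullback along $\arg m_j$ of the generator of $H^1(S^1,\mathbb Z)$. These are the $r$ coordinate classes of the torus, and its cohomology ring is the exterior algebra on them. Theorem B now shows that $F(\exp(\alpha))\to R\pi_*\mathbb Z$ is an equivalence.

Taking global sections gives $R\Gamma(X,F(\exp(\alpha)))\simeq R\Gamma(Y,\mathbb Z)$. It remains to compare with singular cochains. The local equations above are semianalytic, so $Y$ is locally triangulable [Ło] and hence locally contractible. Singular cochains satisfy descent for open hypercovers on any space [DI, Thm. 1.3]. Thus $V\mapsto C^*_{\rm sing}(V,\mathbb Z)$ is a sheaf of derived binomial rings on $Y$ with stalks $\mathbb Z$, and the unit map to it from $\mathbb Z_Y$ is an equivalence. ∎

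**Remark.** Theorem B also applies to maps that are not proper. For example, let $j\colon U\to X$ be the complement of a normal crossings divisor in a complex manifold. The stalks of $Rj_*\mathbb Z$ have the cohomology rings of products of discs and punctured discs. Hence $F(\tau^{\le1}Rj_*\mathbb Z)\simeq Rj_*\mathbb Z$.

## 6. Two further consequences of Lemma 1

The following results are in [KSZ, §§3.1–3.2], with earlier versions in [E], [T] and [H]. We do not treat the other free rings computed in [KSZ], or the description given there of the essential image of $C^*$.

Call a space or a complex *of finite type* if each of its homology groups is finitely generated. For connective $M\in\mathscr D$, let $K(M)=\operatorname{Map}_{\mathscr D}(\mathbb Z,M)$ be its Eilenberg–MacLane space.

**Corollary 3.** *If $M$ is of finite type and $H_i(M)=0$ for $i\le0$, then the natural map $\mathbf L\mathrm{Bin}(M^\vee)\to C^*(K(M))$ is an equivalence.*

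*Proof.* First, (2) is an equivalence for every cosimplicial lattice $A$. Indeed, truncating the normalized complex writes $A$ as an increasing union of cosimplicial lattices with bounded normalized complexes, and both sides of (2) preserve this colimit.

Represent $M[-1]$ by a simplicial lattice $N_\bullet$, and let $G$ be the diagonal of the bisimplicial lattice $BN_\bullet$. Then $G$ represents $M$, and its underlying simplicial set is $K(M)$. By (2), the map in question is the inclusion $\mathrm{Pol}(G)\subset\mathrm{Fun}(G)$.

By Lemma 1, $\mathrm{Pol}(BN_q)\subset\mathrm{Fun}(BN_q)$ is a quasi-isomorphism for each $q$. We therefore get a quasi-isomorphism on the total complexes of these first-quadrant double complexes. By the Eilenberg–Zilber theorem, we get one on the diagonals. ∎

The next statement, and its connection with the Bousfield–Kan completion, are due to Horel [H] in the cosimplicial setting.

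**Corollary 4.** *Let $Y$ be a connected nilpotent space of finite type. For every space $S$, the map*
$$\operatorname{Map}(S,Y)\longrightarrow\operatorname{Map}_{\rm Bin}(C^*(Y),C^*(S))$$
*is an equivalence.*

*Proof.* Both sides turn colimits in $S$ into limits. So it suffices to treat the map $\eta_Y\colon Y\to\operatorname{Map}_{\rm Bin}(C^*(Y),\mathbb Z)$. For $M$ as in Corollary 3, that corollary identifies $\eta_{K(M)}$ with the biduality equivalence $K(M)\to\operatorname{Map}_{\mathscr D}(M^\vee,\mathbb Z)$.

Choose a base point of $Y$. Let $Y\to Y^\bullet$ be the cosimplicial resolution obtained by iterating the reduced free abelian group functor $\widetilde{\mathbb Z}[-]$. Since $Y$ is nilpotent, $Y\simeq\operatorname{Tot}Y^\bullet$ [BK, Ch. V, §3]. By Serre's finiteness theorem, $K(M)$ is of finite type for $M$ as in Corollary 3. By induction, each $Y^n$ is therefore such a $K(M)$.

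The resolution splits after applying $\widetilde{\mathbb Z}[-]$. So $C^*(Y^\bullet)\to C^*(Y)$ is a split augmented simplicial object in $\mathscr D$, and by (G1) it is a colimit diagram of derived binomial rings. Hence $\eta_Y$ is the limit of the equivalences $\eta_{Y^n}$. ∎
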